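\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf s}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cm}{|\mathcal C_{\max}|}
\newcommand{\KL}{\mathrm{KL}}

\title{The order of the phase transition for the random cluster model\\ with $q>2$ on Galton--Watson trees\\ and application to sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

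\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the wired random cluster model with cluster weight $q>2$ on a quenched supercritical Galton--Watson tree. This range contains the ferromagnetic Potts models with three or more states, and the associated tree recursion is not concave. We find the sharp moment condition for the phase transition to be discontinuous. There is an explicit exponent $\alpha_q\in(1,2)$, a zero of a polylogarithm, such that: (i) the transition is discontinuous for every offspring law with a finite moment of order $\alpha_q$; (ii) for every $\alpha<\alpha_q$, it is continuous for some offspring laws with tail exponent $\alpha$. A discontinuous critical point is characterized by a double root condition for the distributional recursion. We then turn to quenched random graphs. On the Erd\H os--R\'enyi graph with any mean degree $d>1$, and on random graphs whose degrees have a finite moment of order $1+\alpha_q$, the transition is of first order for every $q>2$: the pressure has a kink, and the largest cluster jumps from sublinear to linear size in a window of width $1/n$.
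\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction and main results}

Let $T$ be a Galton--Watson tree with root $\rho$, and let $T_n$ be its first $n$ generations. The offspring variable is denoted by $Z$ and its mean by $m=\bE[Z]\in(1,\infty)$. Leaves are allowed. Our object is the random cluster model on a fixed realization of $T$, with edge parameter $p$, cluster weight $q$ and wired boundary condition.

For $q\in(0,2]$, Ayuso Ventura and Berger \cite{AVB} proved that the critical point is
\[
p_0:=\frac{q}{q+m-1},
\]
that the transition is continuous, and they obtained its critical behavior. Their method compares a concave recursion with a non-linear conductance. Concavity is lost for $q>2$, and they leave this case open. On the $d$-ary tree the recursion is scalar, and H\"aggstr\"om \cite{Hag} showed that for $q>2$ the transition is discontinuous and occurs before $p_0$. This does not extend to all trees: Pemantle and Steif \cite{PS} showed that the critical point of the Potts model is not a function of the branching number.

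We treat the case $q>2$ on Galton--Watson trees, and then on the random graphs that they approximate (Section~\ref{sec:graphs}). Throughout, $q>2$ is a fixed real number.

\subsection{The random cluster model and its tree recursion}

On a finite graph $G=(V,E)$, the random cluster measure is
\[
\PP^G_p(\omega)=\frac1{\mathcal Z_G(p)}\,p^{|\omega|}(1-p)^{|E|-|\omega|}q^{k(\omega)},\qquad\omega\subset E,
\]
where $k(\omega)$ is the number of connected components of $(V,\omega)$. We refer to \cite{Gri} for its monotonicity in $p$ and in the boundary condition, and for its comparison with percolation. Let $\pi_n=\pi_n(p)$ be the probability that $\rho$ is connected to generation $n$, for the model on $T_n$ with generation $n$ wired. Set
\[
\gamma=\frac{p}{p+q(1-p)},\qquad\psi(t)=\frac{e^t-1}{e^t+q-1},\qquad f(t)=f_\gamma(t)=\psi^{-1}(\gamma\psi(t)).
\]
The map $p\mapsto\gamma$ is an increasing bi-Lipschitz bijection of $[0,1]$, and we use the two parameters interchangeably. The point $p_0$ corresponds to $m\gamma=1$. By \cite[Prop.~2.1]{AVB}, the variables $B_n=\psi^{-1}(\pi_n)$ satisfy
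\begin{equation}\label{eq:rec}
B_0=+\infty,\qquad B_{n+1}=\sum_{i=1}^Zf(B_n^{(i)}),
\end{equation}
where the superscripts refer to the subtrees of the children of $\rho$. (Branches that do not reach the boundary have $B=0$ and may be erased.) The sequence $\pi_n$ decreases to a limit $\pi(p)$. We put
\[
\theta(p)=\bE[\pi(p)],\qquad p_c=\inf\{p:\theta(p)>0\}.
\]
The transition is called \emph{discontinuous} if $\theta(p_c)>0$.

\subsection{Main results: order of the transition on Galton--Watson trees}

The answer involves the non-linear part of $\psi$ and its Mellin transform,
\begin{equation}\label{eq:I}
g(t)=\psi(t)-\frac tq,\qquad I(\alpha)=\int_0^\infty g(t)\,t^{-1-\alpha}\dd t,\qquad\alpha\in(1,2).
\end{equation}
The function $I$ has a unique zero $\alpha_q\in(1,2)$, see Lemma~\ref{lem:g}. The Fermi--Dirac integral gives $I(\alpha)=\frac q{q-1}\Gamma(-\alpha)\operatorname{Li}_{-\alpha}(1-q)$, so that $\alpha_q$ solves $\operatorname{Li}_{-\alpha}(1-q)=0$. Numerically, $\alpha_3\approx1.65$. Note that $\alpha_q$ does not depend on $m$.

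\subsubsection{Case of a finite moment of order $\alpha_q$}

\begin{theorem}\label{thm:tree}
Assume that $\bE[Z^{\alpha_q}]<\infty$, which holds in particular if $Z$ has finite variance. Then $0<p_c<p_0$, and $\pi(p_c)>0$ almost surely on the event that $T$ is infinite. Moreover, $\bE[\pi_n]^{1/n}\to m\gamma$ for all $p<p_c$, so the decay rate stays bounded away from $1$ up to $p_c$.
\end{theorem}

On the $d$-ary tree, $p_c$ is the value at which a certain polynomial has a double root, and \cite{AVB} asks what becomes of this description on a random tree. Call a law $\nu$ on $[0,\infty)$ a \emph{solution} if $\sum_{i\le Z}f(B_i)$ has law $\nu$ when the $B_i$ are i.i.d.\ with law $\nu$ and independent of $Z$. Place i.i.d.\ values with law $\nu$ at generation $j$, compute $B(u)$ for $|u|<j$ by the recursion, and let
\begin{equation}\label{eq:Lambda}
\Lambda(\nu)=\lim_{j\to\infty}\bE\Big[\sum_{|v|=j}\ \prod_{u<v}f'(B(u))\Big]^{1/j},
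\end{equation}
where $u<v$ means that $u$ is a strict ancestor of $v$. The limit exists, see Section~\ref{sec:crit}. For $Z\equiv d$ and $\nu=\delta_B$, a solution with $\Lambda=1$ is exactly a double root of $d\,f(B)-B$.

\begin{theorem}\label{thm:crit}
Assume that $\theta(p_c)>0$. Then $p_c$ is the smallest $p$ for which there is a solution $\nu\neq\delta_0$ with $\Lambda(\nu)=1$. Furthermore, there is $c>0$ such that for all $n\ge1$ and all small $\eps>0$,
\[
\bE[\pi_n(p_c)]-\theta(p_c)\ge\frac cn,\qquad\theta(p_c+\eps)-\theta(p_c)\ge c\sqrt\eps.
\]
\end{theorem}

The jump is therefore always followed by a singularity. We only prove lower bounds here, and we do not obtain a closed formula for $p_c$.

\subsubsection{Case of an infinite moment of order $\alpha_q$}

The exponent in Theorem~\ref{thm:tree} cannot be lowered.

\begin{theorem}\label{thm:cont}
Let $\alpha\in(1,\alpha_q)$ and $Z=\lceil\ell X\rceil$, where $\bP(X>x)=x^{-\alpha}$ for $x\ge1$. If the integer $\ell$ is large enough, then $p_c=p_0$ and $\theta(p_c)=0$. More precisely, up to multiplicative constants,
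\[
\bE[\pi_n(p_c)]\asymp n^{-1/(\alpha-1)}\quad(n\to\infty),\qquad\theta(p_c+\eps)\asymp\eps^{1/(\alpha-1)}\quad(\eps\downarrow0).
\]
\end{theorem}

These are the exponents found in \cite{AVB} for $q\le2$. For $\alpha>\alpha_q$, the same family of laws has a discontinuous transition by Theorem~\ref{thm:tree}. Below $\alpha_q$, the tail alone does not decide the order, see Remark~\ref{rem:both}.

\subsection{Organisation of the paper}

Section~\ref{sec:graphs} states the results on random graphs. Theorem~\ref{thm:tree} will be deduced from them. The proofs are arranged as follows.
\begin{itemize}[itemsep=1pt]
\item Section~\ref{sec:prelim} gathers moment estimates for the recursion and the properties of $\alpha_q$.
\item Section~\ref{sec:lower} contains the main estimate: at $p_0$, the partition function of the random graph is already exponentially larger than its high temperature value.
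\item Section~\ref{sec:disc} excludes ordered states of small density below $p_0$, and concludes the proof of discontinuity on graphs and on trees.
\item Sections~\ref{sec:crit} and~\ref{sec:cont} prove Theorems~\ref{thm:crit} and~\ref{thm:cont}.
\item Appendix~\ref{app} proves a Bethe lower bound for approximate fixed points.
\end{itemize}
The constants $c,C>0$ may change from line to line.

\section{The random cluster model on a quenched random graph}\label{sec:graphs}

\subsection{The graphs and their partition function}

Let $G_n$ be uniform among the simple graphs on $n$ vertices with degrees $(d_v)_{v\le n}$. We assume that the empirical law of the degrees converges to the law of a variable $D$, and that
\begin{equation}\label{eq:deg}
\frac1n\sum_vd_v^2\to\bE[D^2]<\infty,\qquad\bar d:=\bE[D]>0.
\end{equation}
Define $Z$ by $\bP(Z=k)=(k+1)\bP(D=k+1)/\bar d$, and assume that $m=\bE[Z]>1$. Then $G_n$ converges locally in probability to the tree whose root has $D$ children, each carrying an independent copy of $T$, see \cite[Ch.~4]{vdH}. Also, $G_n$ is the configuration model conditioned to be simple, and this event has probability bounded below \cite{J1}. We write w.h.p.\ for ``with $\bP$-probability tending to one''.

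Let $\su(\omega)=|\omega|-|V|+k(\omega)\ge0$ be the surplus of $\omega$. Let $\QQ_\gamma$ denote the law of, and the expectation under, Bernoulli percolation with parameter $\gamma$. Then
\begin{equation}\label{eq:tilt}
\PP_p^G(\omega)=\frac{q^{\su(\omega)}\QQ_\gamma(\omega)}{R_G(p)},\qquad R_G(p):=\QQ_\gamma[q^{\su}]\ge1,\qquad\mathcal Z_G(p)=q^{|V|}\Big(1-p+\frac pq\Big)^{|E|}R_G(p).
\end{equation}
Thus $\frac1n\log R_{G_n}$ is the pressure minus an explicit analytic function. We abbreviate $R_n=R_{G_n}$ and $\PP_p=\PP_p^{G_n}$, and we let $\Cm$ be the number of vertices in the largest cluster.

\subsection{Main results: a first order transition}

\begin{theorem}\label{thm:graph}
Assume that $\bE[D^{1+\alpha_q}]<\infty$. There are thresholds $p_n=p_n(G_n)$, and a constant $c>0$ depending only on $q$ and the law of $D$, with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
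\item For every $\delta>0$, w.h.p.\ $p_c-\delta\le p_n\le p_0-c$.
\item For every $\delta>0$ and every sequence $t_n\to\infty$, in $\bP$-probability,
\[
\sup_{p\le p_n-t_n/n}\PP_p(\Cm\ge\delta n)\to0,\qquad\sup_{p\ge p_n+t_n/n}\PP_p(\Cm<cn)\to0.
\]
\item The sequence $\sup_{p\le p_n}\log R_n(p)$ is tight, and w.h.p.\ $\log R_n(p)\ge cn(p-p_n)$ for all $p\ge p_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ER}
The conclusions of Theorem~\ref{thm:graph} hold for the Erd\H os--R\'enyi graph $G(n,d/n)$, for every $d>1$ and $q>2$, with $m=d$. In (ii), $\delta n$ may be replaced by $C\log n$.
\end{corollary}

For integer $q\ge3$, $\mathcal Z_G$ is the partition function of the ferromagnetic Potts model up to an explicit factor. Item (iii) then says that this model has a positive latent heat. The threshold $p_n$ depends on the graph, and we do not study its convergence. Again, the moment condition is sharp.

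\begin{theorem}\label{thm:graphcont}
Let $Z$ be as in Theorem~\ref{thm:cont}, so that $\bP(D=k)\asymp k^{-\tau}$ for large $k$, with $\tau=2+\alpha\in(3,2+\alpha_q)$. For every fixed $p$,
\[
\EE_p\Cm\le\big(C(p-p_0)_+^{1/(\alpha-1)}+o_{\bP}(1)\big)n,
\]
and for $p>p_0$ there is a cluster of linear size with probability tending to one.
\end{theorem}

A first order transition for $q>2$ is known on the complete graph \cite{BGJ} and on regular graphs of large girth \cite{DMSS,HJP,BBC}. For non-constant degrees, Can and van der Hofstad \cite{CvdH} combined the two-spin representation of \cite{BBC} with an inequality of Ruozzi \cite{Ruo} to bound the pressure from below. They point out that the resulting Ising model has fields of both signs, which blocks the usual methods. Their lower bound is our starting point.

In the physics literature, the cavity computation of Dorogovtsev, Goltsev and Mendes \cite{DGM} predicts a first order transition when the degrees have a finite second moment. The mean field computation of Igl\'oi and Turban \cite{IT} predicts instead a $q$-dependent threshold for $\tau$ between $3$ and $4$. Such a threshold was established for the \emph{annealed} Potts model on rank-one graphs with Pareto weights by Giardin\`a, Giberti, van der Hofstad, Janssen and Maitra \cite{GGHJM}. The exponent $2+\alpha_q$ is the quenched counterpart of theirs. Here the disorder is not averaged, and no regularity of the degree distribution is assumed.

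\section{Some preliminaries on the recursion}\label{sec:prelim}

\subsection{Moments of non-linear sums}

For $a,b\in[0,1]$, let
\[
a\oplus b=\psi\big(\psi^{-1}(a)+\psi^{-1}(b)\big)=\frac{a+b+(q-2)ab}{1+(q-1)ab}.
\]
This operation is commutative and associative, and \eqref{eq:rec} reads $\pi_{n+1}=\bigoplus_{i\le Z}\gamma\pi_n^{(i)}$. Direct computations give
\begin{equation}\label{eq:oplus}
|a\oplus b-a-b|\le qab,\qquad0\le\partial_a(a\oplus b)\le1+(q-2)b,\qquad1-a\oplus b\le(1-a)(1-b).
\end{equation}
We also have $0<\psi'\le\frac12$ and $|\psi''|\le\psi'$. Next, $f'(t)=\frac{e^t}{e^t+A_1}-\frac{e^t}{e^t+A_2}$ with $A_1=(q-1)(1-p)<A_2=q-2+\frac1{1-p}$. Hence, for $t\in\mathbb R$ and locally uniformly in $\gamma\in(0,1)$,
\begin{equation}\label{eq:f}
0<f'\le\kappa<1,\qquad|f''|\le f',\qquad f'(t)\le Ce^{-t},\qquad|\partial_\gamma f|+|\partial_\gamma\log f'|\le C.
\end{equation}

Non-linear effects will be measured by
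\[
U(x)=\bE[\chi(Zx)],\qquad\text{where }\chi(t)=\min(t,t^2).
\]
The ratio $U(x)/x=\bE[Z\min(1,Zx)]$ is non-decreasing and tends to $0$ as $x\downarrow0$. Multiplying $x$ by a constant changes $U(x)$ by a bounded factor.

\begin{lemma}\label{lem:mom}
Let $a_1,\dots,a_k\in[0,1]$ be independent with common mean $\bar a$, and let $Y_k=a_1\oplus\dots\oplus a_k$. There is $C=C(q)$ such that, for $r\in(1,2]$,
\begin{gather*}
\bE[Y_k]\le\min(1,qk\bar a),\qquad|\bE[Y_k]-k\bar a|\le C\chi(k\bar a),\\
\bE[Y_k^r]\le\sum_{i\le k}\bE[a_i^r]+Ck\bar a\min(1,k\bar a)^{r-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Delta_j=Y_j-Y_{j-1}$. By \eqref{eq:oplus}, $0\le\Delta_j\le a_j(1+(q-2)Y_{j-1})\le qa_j$ and $|\Delta_j-a_j|\le qa_jY_{j-1}$. This gives the first two bounds. For the third,
\[
Y_j^r-Y_{j-1}^r\le rY_{j-1}^{r-1}\Delta_j+\Delta_j^r\le a_j^r+Ca_jY_{j-1}^{r-1}.
\]
Take expectations, use independence and Jensen's inequality, and sum over $j$.
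\end{proof}

\subsection{The exponent $\alpha_q$}

Let $\Phi(t)=\frac{q-1}q\int_0^tg$. As $t\downarrow0$,
\begin{equation}\label{eq:taylor}
g(t)=\frac{q-2}{2q^2}t^2+O(t^3),\qquad\Phi(t)=\phi_3t^3+O(t^4),\qquad\phi_3=\frac{(q-1)(q-2)}{6q^3}>0.
\end{equation}
As $t\to\infty$, $g(t)\sim-t/q$ and $\Phi(t)\sim-\frac{q-1}{2q^2}t^2$.

\begin{lemma}\label{lem:g}
There is $t_0>0$ such that $g>0$ on $(0,t_0)$ and $g<0$ on $(t_0,\infty)$. The function $I$ has a unique zero $\alpha_q$ in $(1,2)$. Moreover:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item if $\alpha=\alpha_q$, then $y^{1+\alpha}\int_0^y\Phi(t)t^{-2-\alpha}\dd t\ge c\min(y^2,y^3)$ for all $y>0$;
\item if $\alpha\in(1,\alpha_q)$, then $\int_y^\infty g(t)t^{-1-\alpha}\dd t<0$ for all $y\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $g'(t)=qe^t(e^t+q-1)^{-2}-1/q$ is positive for $0<t<2\log(q-1)$ and negative afterwards. So $g$, and then $\Phi$, change sign exactly once on $(0,\infty)$. The derivative of $t_0^\alpha I(\alpha)$ in $\alpha$ is $\int_0^\infty g(t)\log(t_0/t)(t_0/t)^\alpha\,\mathrm dt/t>0$. The asymptotics of $g$ give $I(1+)=-\infty$ and $I(2-)=+\infty$. This proves that the zero is unique and that $I<0$ on $(1,\alpha_q)$. Item (b) follows from the sign of $g$.

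For $\alpha=\alpha_q$, integration by parts gives $\int_0^\infty\Phi(t)t^{-2-\alpha}\dd t=0$. Since $\Phi$ changes sign once, $\int_0^y\Phi(t)t^{-2-\alpha}\dd t$ is positive for all $y>0$. It is equivalent to a positive multiple of $y^{2-\alpha}$ at $0$, and of $y^{1-\alpha}$ at infinity. This is (a).
\end{proof}

\section{Lower bound on the partition function at $p_0$}\label{sec:lower}

In this section $\gamma=1/m$, $\alpha=\alpha_q$, and we assume $\bE[Z^\alpha]<\infty$, which is equivalent to $\bE[D^{1+\alpha}]<\infty$.

\begin{proposition}\label{prop:main}
There is $c_0>0$, depending only on $q$ and the law of $D$, such that w.h.p.\ $\log R_n(p_0)\ge c_0n$.
\end{proposition}

The recursion has in general no fixed point with a prescribed small mean $x$. We create one by adding a field of size $O(U(x))$, and show that it can be realized by a local rule on $G_n$. The resulting Bethe bound equals an explicit averaged functional up to an error $O(U(x)^2)$. Finally, integration against a power of $x$ shows that this functional exceeds the error at some scale.

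\subsection{Messages with a prescribed mean}

For $h\in\mathbb R$ and $y\in[0,1]$, let $\Pi_h(y)=\psi\big((\psi^{-1}(y)+h)_+\big)$. This function is jointly continuous, is $e^{|h|}$-Lipschitz in $y$, and satisfies $|\Pi_h(y)-y|\le|h|/2$. Consider the recursion
\begin{equation}\label{eq:rech}
\hat\pi=\Pi_h(Y),\qquad Y=\bigoplus_{i\le Z}\gamma\pi_i.
\end{equation}
Item (b) below is a quantitative form of the bivariate uniqueness of Aldous and Bandyopadhyay \cite{AB}.

\begin{lemma}\label{lem:mess}
For every small enough $x>0$, there exist $h\in\mathbb R$ and a law $\nu$ on $[0,1)$ such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\nu$ is invariant under \eqref{eq:rech}, it has mean $x$, and $|h|+\int y^2\,\nu(\mathrm dy)\le CU(x)$;
\item if $(\pi_i,\pi_i')$ are i.i.d.\ exchangeable pairs with marginals $\nu$, and $\hat\pi,\hat\pi'$ are computed with the same $Z$, then $\bE[(\hat\pi-\hat\pi')^2]\le\kappa_0\bE[(\pi_1-\pi_1')^2]$, where $\kappa_0=\frac{m+1}{2m}<1$.
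\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal M$ be the set of laws on $[0,1]$ with mean $x$ and moment of order $\alpha$ at most $Kx^\alpha$. For $K\ge1$, it is non-empty, convex and weakly compact. If the $\pi_i$ are i.i.d.\ with law $\nu\in\mathcal M$, Lemma~\ref{lem:mom} gives
\[
|\bE[Y]-x|\le CU(x),\qquad\bE[Y^\alpha]\le K'x^\alpha,\quad\text{where }K'=m^{1-\alpha}K+C_1
\]
and $C_1$ does not depend on $K$ or $x$. Since $m^{1-\alpha}<1$, we can fix $K$ such that $(K')^{1/\alpha}+1\le K^{1/\alpha}$.

For small $x$ we have $\bE[Y]\ge3x/4$. H\"older's inequality then yields
\[
x/4\le\bE[Y;Y\ge x/2]\le(K')^{1/\alpha}x\,\bP(Y\ge x/2)^{1-1/\alpha}.
\]
Also $\bP(Y>1/2)\le Cx$. So the event $\{x/2\le Y\le1/2\}$ has probability at least $c$. On this event, $x\le\psi^{-1}(Y)\le\psi^{-1}(1/2)$. It follows that the continuous function $h\mapsto\bE[\Pi_h(Y)]$ has slope at least $c$ on $[-x,x]$. Its value at $0$ is $\bE[Y]$, and $U(x)=o(x)$. Hence there is a unique $h(\nu)\in[-x,x]$ with $\bE[\Pi_{h(\nu)}(Y)]=x$. It is continuous in $\nu$, and $|h(\nu)|\le CU(x)$. Moreover $\|\Pi_{h(\nu)}(Y)\|_\alpha\le\|Y\|_\alpha+x\le K^{1/\alpha}x$.

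The map from $\nu$ to the law of $\Pi_{h(\nu)}(Y)$ is thus a continuous map of $\mathcal M$ into itself. It has a fixed point $\nu$ by the Schauder--Tychonoff theorem. There is no atom at $1$, because $Y<1$ almost surely. By Lemma~\ref{lem:mom} with $r=2$, the second moment $v$ of $\nu$ satisfies $v\le\bE[Y^2]+|h|\le v/m+CU(x)$. So $v\le CU(x)$.

(b) Condition on $Z=k$. Put $a_i^+=\gamma\pi_i$, $a_i^-=\gamma\pi_i'$, and $\Psi(\sigma)=\bigoplus_{i\le k}a_i^{\sigma_i}$, where $\sigma$ is an independent uniform vector of signs. By exchangeability, $(Y,Y')$ has the law of $(\Psi(\sigma),\Psi(-\sigma))$. The Poincar\'e inequality on the discrete cube gives
\[
\bE[(Y-Y')^2\mid Z=k]\le4\bE[\operatorname{Var}_\sigma\Psi]\le\sum_{j\le k}\bE\big[(a_j^+\oplus b_j-a_j^-\oplus b_j)^2\big],\qquad b_j=\bigoplus_{i\ne j}a_i^{\sigma_i}.
\]
The variable $b_j$ is independent of $(a_j^+,a_j^-)$, and $\bE[b_j]\le\min(1,qkx)$. By \eqref{eq:oplus}, the $j$-th term is at most $\gamma^2\bE[(\pi_1-\pi_1')^2](1+C\min(1,kx))$. Averaging over $Z$,
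\[
\bE[(\hat\pi-\hat\pi')^2]\le e^{2|h|}m^{-2}\big(m+CU(x)/x\big)\bE[(\pi_1-\pi_1')^2].
\]
The prefactor tends to $1/m<\kappa_0$ as $x\downarrow0$.
\end{proof}

\subsection{From messages to the partition function}

Define
\begin{equation}\label{eq:N}
N(a_1,\dots,a_k)=\frac1q\prod_{i\le k}(1+(q-1)a_i)+\frac{q-1}q\prod_{i\le k}(1-a_i).
\end{equation}
One checks that, for each $j$,
\begin{equation}\label{eq:Nj}
N(a_1,\dots,a_k)=N\big((a_i)_{i\ne j}\big)\,\big(1+(q-1)a_jb_j\big),\qquad b_j=\bigoplus_{i\ne j}a_i.
\end{equation}
The next lemma is proved in Appendix~\ref{app}. Its point is that the error is quadratic in the failure of the recursion.

\begin{lemma}\label{lem:bethe}
Let $G$ be a finite simple graph, with a number $B_{u\to v}\in[0,\infty)$ on each directed edge. Put $\pi_{u\to v}=\psi(B_{u\to v})$ and $r_{u\to v}=\sum_{w\sim u,\,w\ne v}f(B_{w\to u})-B_{u\to v}$. There is $C=C(q,\gamma)$ such that
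\[
\log R_G\ge\sum_v\log N\big((\gamma\pi_{u\to v})_{u\sim v}\big)-\sum_{uv\in E}\log\big(1+(q-1)\gamma\pi_{u\to v}\pi_{v\to u}\big)-C\sum_{u\to v}\chi(|r_{u\to v}|).
\]
\end{lemma}

Let $F(t)=\log\frac{e^t+q-1}q-\frac tq$. Since $F'=\frac{q-1}q\psi$, we have $F(t)=\frac{q-1}{2q^2}t^2+\Phi(t)$. The averaged functional is
\[
\mathcal A(t)=\bE\big[F(Dt)-DF(t)\big]-\frac{\bar dm(q-1)}2\psi(t)^2.
\]

\begin{lemma}\label{lem:avg}
There is $C_2$ such that, for every small enough $t>0$ and every $\delta>0$, w.h.p.
\[
\frac1n\log R_n(p_0)\ge\mathcal A(t)-C_2U(t)^2-\delta.
\]
\end{lemma}

\begin{proof}
Let $x=m\psi(t)$, so that $U(x)\le CU(t)$, and take $h,\nu$ from Lemma~\ref{lem:mess}. Give the directed edges of $G_n$ i.i.d.\ values $\pi^{(0)}_{u\to v}$ with law $\nu$. Then iterate
\[
\pi^{(k+1)}_{u\to v}=\Pi_h\Big(\bigoplus_{w\sim u,\,w\ne v}\gamma\pi^{(k)}_{w\to u}\Big).
\]
Fix $k\ge1$, apply Lemma~\ref{lem:bethe} to $B=\psi^{-1}(\pi^{(k)})$, and average over the initial values. As $\psi^{-1}$ is Lipschitz on $[0,\gamma]$,
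\[
\chi(|r_{u\to v}|)\le4h^2+C\sum_{w\sim u,\,w\neq v}\big|\pi^{(k)}_{w\to u}-\pi^{(k-1)}_{w\to u}\big|.
\]
The resulting bound is a sum over vertices $u$ of functions of a ball of fixed radius around $u$, each bounded in absolute value by $C(1+d_u^2)$. By local convergence and \eqref{eq:deg}, this sum divided by $n$ converges in probability to the corresponding expectation on the limiting tree.

On that tree, the messages entering the root are i.i.d.\ with law $\nu$ and independent of $D$. The two messages on an edge are independent with law $\nu$. On a given directed edge, the pair $(\pi^{(0)},\pi^{(1)})$ has law $\nu\otimes\nu$. By induction, $(\pi^{(k-1)},\pi^{(k)})$ is exchangeable, and Lemma~\ref{lem:mess}(b) gives $\bE[(\pi^{(k)}-\pi^{(k-1)})^2]\le\kappa_0^{k-1}$. Take $k$ large and use $\log(1+y)\le y$ in the edge term. We get, w.h.p.,
\begin{equation}\label{eq:step}
\frac1n\log R_n(p_0)\ge\bE[\log N(a_1,\dots,a_D)]-\frac{\bar d}2(q-1)\gamma x^2-CU(x)^2-\delta.
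\end{equation}
Here the $a_i=\gamma\pi_i$ are i.i.d., with mean $\bar a=\gamma x=\psi(t)$ and second moment $s\le CU(x)$.

Following Lindeberg's method, we replace the $a_j$ by $\bar a$ one at a time. By \eqref{eq:Nj} and Taylor's formula, the $j$-th replacement increases $\bE[\log N]$ by at most $\frac12(q-1)^2s\,\bE[b_j^2]$. Given $D=k$, the variable $b_j$ is a $\oplus$-sum of $k-1$ independent variables with mean $\bar a$ and second moment at most $s$. By Lemma~\ref{lem:mom}, the total cost is at most
\[
Cs\,\bE\big[D\big((D-1)s+\chi((D-1)\bar a)\big)\big]=Cs\,\bar d\,\big(ms+U(\bar a)\big)\le CU(x)^2.
\]
Finally, $\log N(\bar a,\dots,\bar a)=F(kt)-kF(t)$ when there are $k$ arguments, and $\gamma x^2=m\psi(t)^2$. Inserting this in \eqref{eq:step} proves the lemma.
\end{proof}

\subsection{Sign of the averaged functional}

Proposition~\ref{prop:main} follows from Lemma~\ref{lem:avg} and the next lemma.

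\begin{lemma}
We have $\limsup_{t\downarrow0}\mathcal A(t)/U(t)^2=+\infty$.
\end{lemma}

\begin{proof}
Since $\bE[D(D-1)]=\bar dm$, the quadratic terms in $\mathcal A$ cancel. By \eqref{eq:taylor},
\begin{equation}\label{eq:A}
\mathcal A(t)=\bE[\Phi(Dt)]-\bar d(1+3m)\phi_3t^3+O(t^4).
\end{equation}
Suppose first that $\bE[Z^2]<\infty$, that is $\bE[D^3]<\infty$. By dominated convergence, $\mathcal A(t)/t^3$ tends to $\phi_3\bE[D(D-1)(D-2)]$. This is positive because $m>1$. As $U(t)^2=O(t^4)$, the claim follows.

Suppose now that $\bE[Z^2]=\infty$, so that $U(y)/y^2\to\infty$ as $y\downarrow0$. We integrate against $t^{-2-\alpha}\dd t$ on $(0,y)$. Fubini's theorem applies since $\bE[D^{1+\alpha}]<\infty$, and Lemma~\ref{lem:g}(a) gives
\[
\int_0^y\bE[\Phi(Dt)]\,t^{-2-\alpha}\dd t\ge c\,y^{-1-\alpha}\,\bE\big[Dy\,\chi(Dy)\big]\ge c\,\bar d\,y^{-\alpha}U(y).
\]
The other terms in \eqref{eq:A} contribute $O(y^{2-\alpha})=o(y^{-\alpha}U(y))$. Since $U(t)/t$ is non-decreasing,
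\[
\int_0^yU(t)^2t^{-2-\alpha}\dd t\le\frac{U(y)}y\int_0^\infty U(t)t^{-1-\alpha}\dd t=C\,\bE[Z^\alpha]\,\frac{U(y)}y=o\big(y^{-\alpha}U(y)\big).
\]
Therefore, for every $K$, the integral of $\mathcal A(t)-KU(t)^2$ against $t^{-2-\alpha}\dd t$ on $(0,y)$ is positive for all small $y$. The integrand is then positive at arbitrarily small values of $t$.
\end{proof}

\section{Discontinuity in the case $\bE[Z^{\alpha_q}]<+\infty$}\label{sec:disc}

\subsection{Three estimates on random graphs}

The estimates of this subsection do not use the moment of order $\alpha_q$. Let $L(\omega)$ be the number of open edges that lie on an open cycle. Adding an edge $e$ raises the surplus by one if its endpoints are already connected, and leaves it unchanged otherwise. Differentiating in \eqref{eq:tilt} therefore gives
\[
\partial_\gamma R_G=(q-1)\sum_{e\in E}\QQ_\gamma\big[q^{\su(\omega\setminus e)};\ \text{the endpoints of $e$ are connected in }\omega\setminus e\big].
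\]
It follows that
\begin{equation}\label{eq:deriv}
\tfrac12\,\EE^G_p[L]\le\frac{q-1}{q\gamma}\,\EE^G_p[L]=\partial_\gamma\log R_G\le(q-1)|E|.
\end{equation}

The second estimate excludes cyclic structures of intermediate size. For a subgraph $H$, we write $|H|$ for its number of edges and $\su(H)$ for its surplus.

\begin{lemma}\label{lem:count}
Fix $\gamma_1<1/m$. There is $\eps>0$, depending only on $q$, $\gamma_1$ and the law of $D$, such that $\limsup_n\bE[S_n]<\infty$, where
\[
S_n=\sum_H\gamma_1^{|H|}q^{2\su(H)}
\]
and the sum is over the $2$-edge-connected subgraphs $H$ of $G_n$ with $1\le|H|\le\eps n$.
\end{lemma}

\begin{proof}
It is enough to work in the configuration model, which has $\ell_n=\sum_vd_v\sim\bar dn$ half-edges. If $H$ has degrees $j_v\ge2$, then $q^{2\su(H)}=q^2\prod_{v\in H}q^{j_v-2}$. A subgraph with $k$ edges is specified by its $2k$ half-edges and a pairing of them. There are $(2k-1)!!\le2(2k/e)^k$ pairings, and each is present with probability at most $(\ell_n-2k)^{-k}$. So, for any $z>0$, subgraphs with $k$ edges contribute at most
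\begin{equation}\label{eq:count}
2q^2\Big(\frac{2k\gamma_1}{e(\ell_n-2k)z^2}\Big)^k\prod_v\Theta_{d_v}(z),\qquad\Theta_d(z)=1+\sum_{j\ge2}\binom djq^{j-2}z^j.
\end{equation}
We have $\Theta_d(z)\le1+\binom d2z^2e^{qdz}$ and $\Theta_d(z)\le(1+qz)^d$. Given $\eta>0$, use the first bound when $dz\le\eta$ and the second otherwise:
\[
\log\Theta_d(z)\le\binom d2z^2e^{q\eta}+\frac q\eta\,d^2z^2\,\mathbf 1_{\{d>\eta/z\}}.
\]
Fix $m'\in(m,1/\gamma_1)$, and recall that $\sum_v\binom{d_v}2\sim m\ell_n/2$. By \eqref{eq:deg}, we can choose first $\eta$ and then $z_0$ so that $\sum_v\log\Theta_{d_v}(z)\le m'\ell_nz^2/2$ for all $z\le z_0$ and all large $n$. Take $z^2=2k/(m'\ell_n)$, which is allowed for $k\le\eps n$ if $\eps$ is small. Then \eqref{eq:count} is at most $2q^2\big(\gamma_1m'\ell_n/(\ell_n-2k)\big)^k$. For small $\eps$ this decays geometrically in $k$, uniformly in large $n$.
\end{proof}

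The third estimate compares the graph with the wired tree.

\begin{lemma}\label{lem:wired}
For fixed $p$, we have $\EE_p\Cm\le(q\bar d\,\theta(p)+o_\bP(1))\,n$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. For all but $o_\bP(n)$ vertices $v$, the ball of radius $k$ around $v$ is a tree with at most $\sqrt n$ vertices. If such a vertex lies in a cluster of size larger than $\sqrt n$, it is connected to the boundary of its ball. The probability of this event is at most its value under the wired measure on the ball. By local convergence, the average over $v$ of these wired probabilities tends to $\bE[\bigoplus_{i\le D}\gamma\pi_{k-1}^{(i)}]\le q\bar d\,\bE[\pi_{k-1}]$. Now let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph} and Corollary~\ref{cor:ER}}

By Proposition~\ref{prop:main} and the upper bound in \eqref{eq:deriv}, there is $\gamma_1<1/m$ such that w.h.p.\ $\log R_n(\gamma_1)\ge c_0n/2$. Take $\eps$ and $S_n$ from Lemma~\ref{lem:count}. Let $\cO$ be the increasing event that $\omega$ contains a $2$-edge-connected subgraph with more than $\eps n$ edges. On $\cO$ we have $L>\eps n$. We also have $\Cm\ge cn$, by the Cauchy--Schwarz inequality and $\sum_vd_v^2\le Cn$.

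The surplus of $\omega$ is the sum of the surpluses of its $2$-edge-connected components, which are edge-disjoint. Summing over the possible families of components, we get for $\gamma\le\gamma_1$
\begin{equation}\label{eq:small}
\QQ_\gamma[q^{2\su};\cO^c]\le\prod_H\big(1+\gamma^{|H|}q^{2\su(H)}\big)\le e^{S_n},\qquad\text{hence}\qquad\PP_p(\cO^c)\le\frac{e^{S_n}}{R_n(p)}.
\end{equation}
The function $\varphi(\gamma)=\PP_p(\cO)$ is continuous and non-decreasing, and $\varphi(0)=0$. By \eqref{eq:small}, $\varphi(\gamma_1)\to1$ in probability. So w.h.p.\ there is a first $\gamma_n<\gamma_1$ with $\varphi(\gamma_n)=1/2$. Let $p_n$ be the corresponding value of $p$ (and $p_n=1$ if there is none).

\smallskip\noindent\emph{Item (i).} The upper bound holds because $\gamma_n<\gamma_1$. If $p<p_c$, Lemma~\ref{lem:wired} shows that $\PP_p(\cO)\to0$, so $p_n>p$ w.h.p.

\smallskip\noindent\emph{Item (iii).} By \eqref{eq:small}, $\log R_n(\gamma_n)\le S_n+1$, and $R_n$ is non-decreasing. By \eqref{eq:deriv},
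\begin{equation}\label{eq:growth}
\partial_\gamma\log R_n\ge\tfrac12\,\eps n\,\varphi(\gamma).
\end{equation}
Therefore $\log R_n(\gamma)\ge\eps n(\gamma-\gamma_n)/4$ for $\gamma\ge\gamma_n$.

\smallskip\noindent\emph{Item (ii).} For $\gamma\in[\gamma_n,\gamma_1]$, the last bound and \eqref{eq:small} give $1-\varphi(\gamma)\le e^{S_n-\eps n(\gamma-\gamma_n)/4}$. For $\gamma\ge\gamma_1$ we have $\varphi(\gamma)\ge\varphi(\gamma_1)\to1$. This proves the second limit.

For $\gamma<\gamma_n$, integrate \eqref{eq:growth} between $\gamma$ and $\gamma_n$ to bound $\varphi(\gamma)$. On $\cO^c$, use the Cauchy--Schwarz inequality, \eqref{eq:small} and $R_n\ge1$. For any increasing event $A$, we obtain
\begin{equation}\label{eq:transfer}
\PP_p(A)\le\frac{2(S_n+1)}{\eps n(\gamma_n-\gamma)}+\big(e^{S_n}\QQ_{\gamma_1}(A)\big)^{1/2}.
\end{equation}
Percolation on $G_n$ has a giant cluster if and only if $m\gamma>1$, see \cite{J2}. Since $m\gamma_1<1$, the first limit follows by taking $A=\{\Cm\ge\delta n\}$.

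\smallskip
Conditionally on its degrees, $G(n,d/n)$ is uniform. Its degrees satisfy our assumptions in probability, with $D$ Poisson. The constants above depend only on $q$ and the law of $D$, so we may argue along almost surely convergent subsequences. Percolation with parameter $\gamma_1$ produces the subcritical graph $G(n,\gamma_1d/n)$, whose components have size less than $C\log n$ w.h.p. Corollary~\ref{cor:ER} now follows from \eqref{eq:transfer}.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}

Given $Z$, let $\bP(D=k)$ be proportional to $\bP(Z=k-1)/k$ for $k\ge1$. Almost every i.i.d.\ sequence of copies of $D$, corrected for parity, satisfies the assumptions of Theorem~\ref{thm:graph}. Item (i) of that theorem gives $p_c<p_0$. Also $p_c>0$, because $\theta\le qm\gamma\,\theta$ by Lemma~\ref{lem:mom}.

Fix $p_1\in(p_c,p_0)$, with corresponding parameter $\gamma_1<1/m$. For $p\in(p_c,p_1]$, Lemma~\ref{lem:mom} gives $\theta\le m\gamma_1\theta+CU(\theta)$. Since $\theta(p)>0$, this reads
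\[
U(\theta(p))/\theta(p)\ge(1-m\gamma_1)/C.
\]
As $U(x)=o(x)$, it follows that $\theta$ is bounded below on $(p_c,p_1]$. Now $\theta=\inf_n\bE[\pi_n]$ is an infimum of continuous non-decreasing functions, so it is right-continuous. Hence $\theta(p_c)>0$.

The number $\bP(\pi(p_c)=0)<1$ is a fixed point of the generating function of $Z$, so it equals the extinction probability. For $0<p<p_c$, the sequence $x_n=\bE[\pi_n]$ is positive and tends to $0$, and Lemma~\ref{lem:mom} gives $x_{n+1}/x_n\to m\gamma$.\qed

\begin{remark}\label{rem:both}
The argument shows that $p_c<p_0$ implies discontinuity for any offspring law of finite mean. If $Z\ge d\ge2$, then $p_c$ is at most the critical point of the $d$-ary tree, which is strictly less than $q/(q+d-1)$. So the transition is discontinuous as soon as $m$ is close enough to $d$, whatever the tail of $Z$.
\end{remark}

\section{Critical behavior at a discontinuous transition}\label{sec:crit}

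We prove Theorem~\ref{thm:crit}. Let $\gamma_c$ correspond to $p_c$. We have $1/(qm)\le\gamma_c\le1/m$, where the upper bound comes from the comparison with percolation in \eqref{eq:oplus}. We keep $\gamma$ in a small neighborhood of $\gamma_c$ and work with the bounded variables $y=f(B)$. They obey
\begin{equation}\label{eq:recy}
y(u)=f_\gamma\Big(\sum_{v\text{ child of }u}y(v)\Big),
\end{equation}
and take values in a fixed compact interval $J\ni0$. Let $b=\psi^{-1}(\gamma_c\pi(p_c))$ be the wired solution at $\gamma_c$, and let $\mu_c\ne\delta_0$ be its law.

\subsection{Linearization along a spine}

For $y\in J$ and $s_1,\dots,s_j\ge0$, put $X_0=y$, $X_k=f_\gamma(X_{k-1}+s_k)$ and
\[
M_j^\gamma(y,s)=\prod_{k=1}^jf_\gamma'(X_{k-1}+s_k).
\]
Run \eqref{eq:recy} from generation $j$. The derivative of $y(\rho)$ with respect to $y(v)$, for $|v|=j$, is $M_j^\gamma(y(v),s)$. Here $s_k$ is the sum of the values at the \emph{side children} of the $k$-th ancestor of $v$, that is, its children not on the path to $v$. By \eqref{eq:f}, a perturbation of one of the $X_k$ is damped geometrically, and $\log f'$ is Lipschitz. Therefore
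\begin{equation}\label{eq:dist}
\big|\log M_j^\gamma(y,s)-\log M_j^{\gamma'}(y',s')\big|\le C\Big(1+j|\gamma-\gamma'|+\sum_{k\le j}|s_k-s_k'|\Big).
\end{equation}
In particular, up to a bounded factor, $M_j^\gamma$ does not depend on $y$ and it factorizes when the sequence $s$ is cut in two.

By the many-to-one formula, the expectation of a sum over $|v|=j$ equals $m^j$ times an expectation along a spine. There, the ancestors have independent numbers $Z^*$ of side children, with $\bP(Z^*=k)=(k+1)\bP(Z=k+1)/m$. The side children and $v$ carry independent copies of $T$. Let $S_k$ be the sum of the values of $b$ at the side children of the $k$-th ancestor, and let
\[
M_j=M_j^{\gamma_c}(0,S),\qquad A_j=m^j\bE[M_j].
\]
The $S_k$ are i.i.d., so $A_{j+k}\asymp A_jA_k$. By Fekete's lemma, $A_j\asymp\Lambda^j$ uniformly in $j$, where $\Lambda$ is the limit \eqref{eq:Lambda} for the wired solution. The same argument shows that this limit exists for any solution.

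\begin{lemma}\label{lem:spine}
Let $\gamma=\gamma_c+\eps$ with $\eps\ge0$ small. Let $y'\ge b$ be a function of the tree with values in $J$. Let $y_k$ and $y_k'$ be the values at the root given by \eqref{eq:recy}, when $b$, respectively $y'$, is evaluated on the subtrees rooted at generation $k$. Put $\Delta_k=\bE[y'_k-b]$. Then
\[
\bE[y_j'-y_j]\ge c\,\Lambda^j\,\Delta_0\exp\Big(-C\sum_{k<j}(\eps+\Delta_k)\Big).
\]
\end{lemma}

\begin{proof}
We have $b\le y_k\le y_k'$. Interpolate linearly between the two sets of values at generation $j$. Along the interpolation, $S_k\le s_k\le S_k+\delta_k$, where $\delta_k$ is the sum of $y'_{k-1}-b$ over the side children of the $k$-th ancestor. By \eqref{eq:dist} and the many-to-one formula,
\[
\bE[y_j'-y_j]\ge c\,\Delta_0\,e^{-Cj\eps}\,m^j\,\bE\Big[M_j\exp\Big(-C\sum_{k\le j}\delta_k\Big)\Big].
\]
By Jensen's inequality under the measure tilted by $M_j$, it suffices to show that $\bE[M_j\delta_k]\le C\Delta_{k-1}\bE[M_j]$. Up to a bounded factor, $M_j$ is the product of $f_{\gamma_c}'(S_k)$ and a variable independent of $(S_k,\delta_k)$. Since $f'(t)\le Ce^{-t}$,
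\[
\frac{\bE[M_j\delta_k]}{\bE[M_j]}\le C\,\bE[e^{-S_k}\delta_k]\le C\,\bE\big[Z^*\,\bE[e^{-b}]^{Z^*-1}\big]\,\Delta_{k-1}.
\]
The last expectation is finite because $\bE[e^{-b}]<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

\noindent\emph{Step 1: $\Lambda\ge1$.} Let $\mathcal S_\gamma$ be the map induced by \eqref{eq:recy} on laws on $J$, which we equip with the Wasserstein distance $W_1$. Given $\mu$ and $\mu'$, couple them optimally and let $\mu_t$ be the law of the linear interpolation. By \eqref{eq:dist},
\[
W_1(\mathcal S_\gamma^j\mu,\mathcal S_\gamma^j\mu')\le C\sup_{t\in[0,1]}A_j(\gamma,\mu_t)\,W_1(\mu,\mu').
\]
Here $A_j(\gamma,\mu)=m^j\bE[M_j^\gamma(0,s)]$, with side sums computed from i.i.d.\ values of law $\mu$ at generation $j$. For fixed $j$, this is continuous in $(\gamma,\mu)$ and equals $A_j$ at $(\gamma_c,\mu_c)$.

Suppose that $\Lambda<1$, and fix $j$ with $CA_j<1/4$. For $\gamma$ close to $\gamma_c$, the map $\mathcal S_\gamma^j$ is then $\frac12$-Lipschitz on a small ball around $\mu_c$, and it moves $\mu_c$ by less than half the radius. So its iterates started from $\mu_c$ stay in this ball, away from $\delta_0$. They are dominated by the wired iterates. Hence $\theta>0$ for some $\gamma<\gamma_c$, a contradiction.

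\smallskip\noindent\emph{Step 2: $\Lambda\le1$ and the rate of convergence.} Let $b_n=\psi^{-1}(\gamma_c\pi_n(p_c))$ and $e_n=\bE[b_n-b]$. This sequence decreases to $0$, and $e_0>0$. Lemma~\ref{lem:spine} with $\eps=0$ and $y'=b_n$ gives
\begin{equation}\label{eq:en}
e_{n+j}\ge c\,\Lambda^je_n\exp\Big(-C\sum_{k=n}^{n+j-1}e_k\Big).
\end{equation}
Taking $n=0$ and $j\to\infty$ shows that $\Lambda\le1$, so $\Lambda=1$. Any solution is dominated by the wired one, so there is no solution $\nu\ne\delta_0$ for $p<p_c$. This proves the characterization of $p_c$.

By \eqref{eq:en} again, $\sum_ke_k=\infty$, since otherwise $e_j$ would be bounded below. For large $N$, let $n$ be the largest integer with $\sum_{k=n}^Ne_k\ge1$. This sum is at most $1+e_0$, and $e_n\ge1/(N+1)$. So \eqref{eq:en} gives $e_N\ge c/N$. As $b_N-b\le C(\pi_N-\pi)$, the first lower bound follows.

\smallskip\noindent\emph{Step 3: the square root bound.} Let $\gamma=\gamma_c+\eps$, let $b^+\ge b$ be the wired solution at $\gamma$, and put $\Delta=\bE[b^+-b]$. Apply Lemma~\ref{lem:spine} with $y'=y_1$, so that $y'_k=y_{k+1}\le b^+$. Since $\partial_\gamma f\ge\psi$ on $[0,\infty)$, we have $\Delta_0\ge\eps\,\theta(p_c)$. Summing over $j$,
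\[
\Delta\ge\sum_{j\ge0}\bE[y_{j+1}-y_j]\ge c\,\eps\sum_{j\ge0}e^{-Cj(\eps+\Delta)}\ge\frac{c\,\eps}{\eps+\Delta}.
\]
Thus $\Delta\ge c\sqrt\eps$ for small $\eps$. We conclude with $\Delta\le C\big(\theta(\gamma)-\theta(\gamma_c)+\eps\big)$.\qed

\section{Continuous transitions in the case $\bE[Z^{\alpha_q}]=+\infty$}\label{sec:cont}

We prove Theorems~\ref{thm:cont} and~\ref{thm:graphcont}. Here the constants depend on $q$ and $\alpha$, but not on $\ell$. Let $\gamma\in[1/m,2/m]$, $x_n=\bE[\pi_n]$ and $v_n=\bE[\pi_n^2]$. Since $\ell\le Z\le2\ell X$, we have $c\le\gamma\ell\le2$ and $U(\gamma x)\le\bE[\chi(4Xx)]\le Cx^\alpha$. We claim that for $\ell$ large,
\begin{equation}\label{eq:two}
m\gamma x_n-Cx_n^\alpha\le x_{n+1}\le m\gamma x_n-cx_n^\alpha.
\end{equation}

The lower bound is given by Lemma~\ref{lem:mom}. The same lemma gives $v_{n+1}\le4v_n/\ell+Cx_n^\alpha$. By \eqref{eq:oplus}, $x_{n+1}\ge1-(1-\gamma x_n)^\ell\ge cx_n$. For $\ell$ large, an induction then shows that $v_n\le Cx_n^\alpha$ for all $n$.

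For the upper bound, take $\ell\ge2q/t_0$. Then $g(qa)\ge0$ for $0\le a\le\gamma$, that is $\psi^{-1}(a)\le qa$. So $\pi_{n+1}\le\psi\big(q\gamma\sum_{i\le Z}\pi_n^{(i)}\big)$. Let $y=q\gamma x_n$. Taylor's formula, applied conditionally on $Z$, gives
\[
x_{n+1}\le\bE[\psi(yZ)]+Cm\gamma^2v_n\le m\gamma x_n+\bE[g(yZ)]+Cx_n^\alpha/\ell.
\]
Put $t=y\ell$, which lies in $[cx_n,2q]$. Since $|g'(s)|\le s$, we have $|\bE[g(yZ)]-\bE[g(tX)]|\le Cy^2\ell\le Cx_n^\alpha/\ell$. By Lemma~\ref{lem:g}(b) and compactness of $[0,2q]$,
\[
\bE[g(tX)]=\alpha t^\alpha\int_t^\infty g(s)s^{-1-\alpha}\dd s\le-ct^\alpha.
\]
For $\ell$ large this term dominates the errors, and \eqref{eq:two} follows.

If $m\gamma=1$, then \eqref{eq:two} and $x_{n+1}\ge cx_n$ show that the increments of $x_n^{1-\alpha}$ lie between two positive constants. So $x_n\asymp n^{-1/(\alpha-1)}$ and $\theta(p_0)=0$. If $m\gamma>1$, then $\theta>0$ by comparison with percolation. Letting $n\to\infty$ in \eqref{eq:two} gives $\theta^{\alpha-1}\asymp m\gamma-1$. This proves Theorem~\ref{thm:cont}.

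The upper bound in Theorem~\ref{thm:graphcont} now follows from Lemma~\ref{lem:wired}. For $p>p_0$, the measure $\PP_p$ dominates $\QQ_\gamma$, which has a giant cluster by \cite{J2}.\qed

\appendix
\section{About the Bethe lower bound}\label{app}

We prove Lemma~\ref{lem:bethe}. The first two steps are those of \cite{BBC} and \cite{CvdH}.

\smallskip\noindent\emph{Reduction to two spins.} Let $\lambda=p/(1-p)$. In $(1-p)^{-|E|}\mathcal Z_G=\sum_\omega\lambda^{|\omega|}q^{k(\omega)}$, write $q=1+(q-1)$ for each cluster. Let $S$ be the union of the clusters that receive the weight $1$, and let $e(S)$ be the number of edges inside $S$. On the complement $S^c$ we have $k(\omega)\ge|S^c|-|\omega|$. Since $q-1\ge1$,
\[
(1-p)^{-|E|}\mathcal Z_G\ge\sum_{S\subset V}(1+\lambda)^{e(S)}(q-1)^{|S^c|}\Big(1+\frac\lambda{q-1}\Big)^{e(S^c)}.
\]
Let $P$ be the law of a spin $\xi$ equal to $q-1$ with probability $1/q$, and to $-1$ otherwise. After division by $q^{|V|}(1+\lambda/q)^{|E|}$, the last inequality reads
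\[
R_G\ge P^{\otimes V}\Big[\prod_{uv\in E}W(\xi_u,\xi_v)\Big],\qquad W(\xi,\xi')=1+\frac{\gamma\,\xi\xi'}{q-1}.
\]

\smallskip\noindent\emph{Ruozzi's inequality.} The weight $W$ is positive and log-supermodular. For binary spins with such weights, the partition function is at least its Bethe approximation \cite{Ruo}. Explicitly, let $(\tau_v)$ be laws of one spin, and $(\tau_{uv})$ laws of two spins such that $\tau_{uv}$ has marginals $\tau_u$ and $\tau_v$. Then, with $\KL$ the relative entropy,
\begin{equation}\label{eq:ruo}
\log R_G\ge-\sum_v\KL(\tau_v\|P)+\sum_{uv\in E}\Big(\tau_{uv}[\log W]-\KL(\tau_{uv}\|\tau_u\otimes\tau_v)\Big).
\end{equation}

\smallskip\noindent\emph{Choice of the marginals.} For $B\in\mathbb R$, let $P_B=(1+\psi(B)\xi)P$. This is the law $P$ tilted by $\exp(B\mathbf 1_{\{\xi=q-1\}})$. Put $H_v=\sum_{u\sim v}f(B_{u\to v})$ and $\tau_v=P_{H_v}$. The density of $\tau_v$ with respect to $P$ is $\prod_{u\sim v}(1+\gamma\pi_{u\to v}\xi)/N_v$, where $N_v=N((\gamma\pi_{u\to v})_{u\sim v})$. Therefore
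\begin{equation}\label{eq:vertex}
-\KL(\tau_v\|P)=\log N_v-\sum_{u\sim v}\tau_v\big[\log(1+\gamma\pi_{u\to v}\xi)\big].
\end{equation}
Let $Q_{B,B'}$ be the law proportional to $W\cdot P_B\otimes P_{B'}$. Since $P[\xi]=0$ and $P[\xi^2]=q-1$, its normalizing constant is $1+(q-1)\gamma\psi(B)\psi(B')$, and its marginals are $P_{B+f(B')}$ and $P_{B'+f(B)}$.

Fix an edge $uv$, and let $B=B_{u\to v}$ and $B'=B_{v\to u}$. By \eqref{eq:f}, the map $(s,s')\mapsto(H_u-f(s'),H_v-f(s))$ is a $\kappa$-contraction of $\mathbb R^2$ for the $\ell^1$ norm. Its fixed point $(\tilde B,\tilde B')$ satisfies
\[
\eta_{uv}:=|\tilde B-B|+|\tilde B'-B'|\le\frac{|r_{u\to v}|+|r_{v\to u}|}{1-\kappa}.
\]
We choose $\tau_{uv}=Q_{\tilde B,\tilde B'}$, whose marginals are $\tau_u$ and $\tau_v$. Write $Q=Q_{B,B'}$, with normalizing constant $N_{uv}$ and marginals $Q^u$, $Q^v$. Then
\[
W(\xi_u,\xi_v)=\frac1{N_{uv}}\,\frac{Q(\xi_u,\xi_v)}{Q^u(\xi_u)Q^v(\xi_v)}\,(1+\gamma\pi_{v\to u}\xi_u)(1+\gamma\pi_{u\to v}\xi_v).
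\]
So the term of the edge $uv$ in \eqref{eq:ruo} equals
\begin{multline*}
-\log N_{uv}+\tau_u\big[\log(1+\gamma\pi_{v\to u}\xi)\big]+\tau_v\big[\log(1+\gamma\pi_{u\to v}\xi)\big]\\
-\KL(\tau_{uv}\|Q)+\KL(\tau_u\|Q^u)+\KL(\tau_v\|Q^v).
\end{multline*}
After summation, the second and third terms cancel with those of \eqref{eq:vertex}. The last two terms are non-negative. Finally, $\tau_{uv}$ is obtained by tilting $Q$ by the exponential of a function with oscillation at most $\eta_{uv}$. Hence $\KL(\tau_{uv}\|Q)\le\min(\eta_{uv},\eta_{uv}^2)\le C\chi(|r_{u\to v}|)+C\chi(|r_{v\to u}|)$, which proves the lemma.\qed

\end{document}
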